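\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\numberwithin{equation}{section}
\newcommand{\sn}{{\mathcal S}^N}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\ent}{{\rm ent}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}

\title{\bf SHEARER'S INEQUALITY FOR PERMUTATIONS WITH ARBITRARY WEIGHTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a probability density on the permutations of $N$ letters, and let $\Ent_A(f)$ be the relative entropy that is lost when the entries in a set $A$ of positions are shuffled. The inequalities $\kappa\,\Ent(f)\le\sum_A\alpha_A\Ent_A(f)$ are equivalent to Brascamp--Lieb inequalities on the symmetric group, of which the Hadamard type inequality for permanents is the first example. The best constant is known when $\alpha_A$ depends only on the size of $A$.

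We determine it for all weights, up to a factor $C(\log\log N)^5$. Within this factor, it suffices to test the inequality on functions of the position of a single label.
\end{abstract}

\section{Introduction}\label{intro}

Let $\sn$ be the group of permutations of $V=\{1,\dots,N\}$, and let $\mu$ be its uniform probability measure. We regard $\sigma_x=\sigma(x)$ as the label at the site $x$. For a block $A\subset V$, let $\mu_Af$ be the average of $f$ over all rearrangements of the labels in $A$. For a probability density $f$, put
$$\Ent_A(f)=\int_{\sn}f\log\frac{f}{\mu_Af}\,{\rm d}\mu\ .$$
Given weights $\alpha_A\ge0$, let $\kappa_N$ be the largest constant such that, for all $f$,
\begin{equation}\label{many}
\kappa_N\,\Ent_V(f)\le\sum_A\alpha_A\,\Ent_A(f)\ .
\end{equation}
If the labels were independent, Shearer's inequality would give the constant $\min_x\sum_{A\ni x}\alpha_A$. For permutations the blocks must also carry each label across $V$. Let $\kappa_1$ be the largest constant such that, for all $g:V\to[0,\infty)$,
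\begin{equation}\label{one}
\kappa_1\,\ent_V(g)\le\sum_A\alpha_A\,\ent_A(g)\ ,\qquad \ent_A(g)=\sum_{x\in A}g(x)\log\frac{g(x)}{\bar g_A}\ ,
\end{equation}
where $\bar g_A$ is the mean of $g$ on $A$. This is (\ref{many}) for $f(\sigma)=Ng(\sigma^{-1}(1))$, so $\kappa_N\le\kappa_1$. We prove that there is almost no other obstruction:

\begin{thm}\label{main}
There is an absolute constant $C$ such that for all $N\ge3$ and all weights $\alpha_A\ge0$,
$$\kappa_N\le\kappa_1\le C(\log\log N)^5\,\kappa_N\ .$$
\end{thm}

There is no restriction on the sizes of the blocks, on their overlaps, or on the ratios of the weights. We do not know whether the factor $(\log\log N)^5$ can be removed.

By the duality of Carlen and Cordero-Erausquin \cite{CC}, the theorem can be restated for integrals of products. Let $\alpha=\sum_A\alpha_A$, $0\le\kappa<\alpha$ and $p_A=(\alpha-\kappa)/\alpha_A$. Then $\kappa\le\kappa_N$ if and only if
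\begin{equation}\label{BL}
\int_{\sn}\prod_Af_A\,{\rm d}\mu\le\prod_A\Vert f_A\Vert_{p_A}
\end{equation}
for all $f_A\ge0$ that depend only on the labels outside $A$. If the blocks are the sets $V\setminus\{j\}$, with unit weights, the left side is a permanent divided by $N!$. The Hadamard type inequality of Carlen, Lieb and Loss \cite{CLL} says that $\kappa_N\ge N-2$ in this case. Their heat flow method was extended by Barthe, Cordero-Erausquin, Ledoux and Maurey \cite{BCLM}, who obtained, for all weights,
\begin{equation}\label{pairs}
\kappa_N\ge\min_{x\ne y}\sum_{A\ni x,y}\alpha_A\ .
\end{equation}
Caputo and Salez \cite{CS} gave a second proof, and pointed out the difficulty of finding the optimal constant for general weights. The bound (\ref{pairs}) is zero as soon as two sites share no block.

Bristiel and Caputo \cite{BC} computed $\kappa_N$ and $\kappa_1$ when $\alpha_A$ depends only on $|A|$, and thereby proved the $\ell_p$ bound on permanents conjectured in \cite{CLL}. They also asked when the two constants agree. With variance in place of entropy, Caputo has conjectured that they always do; for blocks of size two this is the theorem of Caputo, Liggett and Richthammer \cite{CLR}. For blocks of bounded size, (\ref{many}) is a logarithmic Sobolev inequality up to constants, and the comparisons of Dirichlet forms in \cite{AK,Al} apply to it. For large blocks, passing to Dirichlet forms can lose a factor $\log N$, already in (\ref{one}).

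In the proof we hide a random fraction $s$ of the labels, and ask how well a hidden label can be guessed from the others. Section 2 reduces the theorem to a bound on the contribution of very good guesses. Section 3 treats $s\le(\log N)^{-3}$. Section 4 treats the other values of $s$ and completes the proof. Section 5 contains an application and the remaining open problem, and an appendix contains two auxiliary lemmas.

\section{Reduction to large likelihood ratios}\label{red}

Throughout, $c$ and $C$ denote positive absolute constants. Until the last paragraph of Section 4, $N$ is larger than a suitable absolute constant. We may assume that $\kappa_1>0$ and that all blocks have at least two sites. By continuity, we may also assume that $f$ is positive and takes $N!$ different values. Let $\sigma$ have the law $\nu=f\mu$. With $H$ denoting Shannon entropy, put
$$D(A)=\Ent_A(f)=\log|A|!-H(\sigma_A\,|\,\sigma_{V\setminus A})\ ,\qquad \cE=\sum_A\alpha_AD(A)\ ,$$
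$$\lambda=\log N\ ,\qquad\Lambda=\log\log N\ ,\qquad T=2\Lambda/\kappa_1\ ,\qquad L=e^{\Lambda^3}\ ,\qquad s_*=\lambda^{-3}\ .$$

We write $I$ for mutual information, $\KL(P,Q)=\sum P\log(P/Q)$ for relative entropy, and $h(P,Q)=\Vert\sqrt P-\sqrt Q\Vert_2$ for the Hellinger distance. Both $\KL$ and $h^2$ are jointly convex, and neither increases when a Markov kernel is applied to $P$ and $Q$. Elementary bounds on $t\log t-t+1$ give, for $M\ge4$,
\begin{gather}
h^2(P,Q)\le\KL(P,Q)\ ,\qquad\sum P\log_+\frac P{4Q}\le\KL(P,Q)\ ,\label{low}\\
\KL(P,Q)\le C(\log M)\,h^2(P,Q)+\sum P\log_+\frac P{MQ}\ .\label{up}
\end{gather}
We shall also use the pointwise inequalities
\begin{equation}\label{pt}
P\le2Q+2(\sqrt P-\sqrt Q)^2\ ,\qquad P\,1_{\{P\ge4Q\}}\le4(\sqrt P-\sqrt Q)^2\ .
\end{equation}
For a family $u=(u_x)$ of probability measures on a finite set, define
\begin{equation}\label{fam}
\ent_A(u)=\sum_{x\in A}\KL(u_x,\bar u_A)=\min_Q\sum_{x\in A}\KL(u_x,Q)\ .
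\end{equation}
Summing over the points of the finite set shows that (\ref{one}) holds for such families. Since $u_x\le|A|\bar u_A$, (\ref{up}) gives
\begin{equation}\label{crude}
\ent_A(u)\le C\,\frac{\log|A|}{|A|}\sum_{x,y\in A}h^2(u_x,u_y)\ .
\end{equation}

A random set {\em of density $s$} contains each site independently with probability $s$. Let $S_s$ be such a set, independent of everything else. For any set function $F$,
\begin{equation}\label{der}
\frac{\rm d}{{\rm d}s}\E F(S_s)=\sum_x\E[F(S_s\cup x)-F(S_s\setminus x)]=\frac1s\,\E\sum_{x\in S_s}[F(S_s)-F(S_s\setminus x)]\ .
\end{equation}
For $x\in U$, let $P^U_x$ be the law of $(\sigma_x,\sigma_{V\setminus U})$, and let $\bar P^U$ be the mean of these laws. Under $\bar P^U$ the first entry is uniform among the missing labels. Hence
\begin{equation}\label{inc}
D(U)-D(U\setminus x)=\KL(P^U_x,\bar P^U)=\E\log\beta_x(U)\ ,\qquad\beta_x(U)=|U|\,\nu(\sigma_x\,|\,\sigma_{V\setminus U})\ .
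\end{equation}
For $x\notin U$ we put $\beta_x(U)=\beta_x(U\cup x)$. Define
$$\Phi_A(s)=\E D(A\cap S_s)\ ,\qquad\psi(\beta)=1_{\{\beta\ge L\}}\log\beta\ ,\qquad\Sigma(s)=\sum_x\E\,\psi(\beta_x(S_s))\ .$$
By (\ref{low}) and (\ref{inc}), for each fixed $U$,
\begin{equation}\label{single}
\nu\{\beta_x(U)\ge L\}\le\E\,\psi(\beta_x(U))\le2D(V)\ .
\end{equation}

A {\em word} is a map $w:V\to V\cup\{*\}$, and $[w]_U$ is the word obtained from $w$ by writing $*$ at the sites of $U$. Let $\nu_s$ be the law of $w=[\sigma]_{S_s}$. For a permutation $g$, let $|g|_s$ be the Hellinger distance between the laws of $w$ and $wg=w\circ g$. Then $|gg'|_s\le|g|_s+|g'|_s$. Put
$$\rho_s(x,y)=|(x\,y)|_s\ ,\qquad\Gamma_A(s)=\frac1{|A|}\sum_{x,y\in A}\rho_s(x,y)^2\ .$$
The transposition $(x_0\,x_n)$ is a product of the $(x_{i-1}\,x_i)$ in which each occurs at most twice, so
\begin{equation}\label{chain}
\rho_s(x_0,x_n)\le2\sum_{i=1}^n\rho_s(x_{i-1},x_i)\ .
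\end{equation}
Also, $h(P^U_x,P^U_y)\le\rho_0(x,y)$. Removing the sites of $U$ one at a time, we find from (\ref{inc}) and (\ref{up}) that
\begin{equation}\label{diam}
D(U)\le C\lambda\,|U|\max_{x,y\in U}\rho_0(x,y)^2\ .
\end{equation}
The last two inequalities hold for any law on $\sn$ and any $N\ge2$.

Finally, for $S\subset V\setminus\{x,y\}$, let $h_S(x,y)$ be the Hellinger distance between the laws of $[\sigma]_S$ and $[\sigma\circ(x\,y)]_S$. It decreases as $S$ grows. With $S=S_s\setminus\{x,y\}$,
\begin{equation}\label{hS}
(1-s)^2\,\E h_S(x,y)^2\le\rho_s(x,y)^2\le\E h_S(x,y)^2\ .
\end{equation}

\begin{lm}\label{gam}
For every block $A$, $\int_0^1\Gamma_A(s)\,{\rm d}s\le8D(A)$.
\end{lm}

\pf Let $k=|A|$ and $S\subset A\setminus\{x,y\}$. The density $\mu_{S\cup\{x,y\}}f$ is invariant under $(x\,y)$. The triangle inequality and (\ref{low}) therefore give
\begin{equation}\label{swap}
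h_S(x,y)^2\le4\,[D(S\cup\{x,y\})-D(S)]\ .
\end{equation}
Take $S=S_s\cap A\setminus\{x,y\}$. When $s$ is uniform on $[0,1]$, $|S|$ is uniform on $\{0,\dots,k-2\}$. Let $D_j$ be the mean of $D$ over the subsets of $A$ of size $j$. By (\ref{hS}), the integral is at most $4\sum_{j=0}^{k-2}(D_{j+2}-D_j)\le8D(A)$. \qed

\medskip
For a sequence of blocks $\omega=(A_1,\dots,A_n)$, let $\mu_\omega$ be the law of a product $\pi$ of independent uniform permutations of $A_1,\dots,A_n$, in this order. Put
$$D(\omega)=\sum_iD(A_i)\ ,\qquad p_\omega(x,y)=\mu_\omega\{\pi^{-1}x=y\}\ ,\qquad\epsilon_x(\omega)=\sum_y\Big|p_\omega(x,y)-\frac1N\Big|\ .$$
From now on, $\omega$ lists the blocks that ring in the time interval $[0,T]$ when each $A$ has an independent Poisson clock of rate $\alpha_A$. Thus $\E D(\omega)=T\cE$.

The second half of the next proof is the doubling argument of Alon and Kozma \cite{AK}. A heat kernel version, due to Hermon, Kozma and Salez, is used in \cite{Al}.

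\begin{lm}\label{oct}
For every $x$, $\E\epsilon_x(\omega)\le\sqrt{2/\lambda}$. Moreover, $\int_0^1\Gamma_V(s)\,{\rm d}s\le CT\cE$.
\end{lm}

\pf Averaging $g$ over $A$ lowers $\ent_V(g)$ by $\ent_A(g)$. Hence (\ref{one}) gives $\E\,\ent_V(p_\omega(x,\cdot))\le e^{-\kappa_1T}\lambda=1/\lambda$, and the first claim follows from Pinsker's inequality.

The octopus inequality \cite[Theorem 2.3]{CLR} holds in every orthogonal representation of $\sn$. Applied to $\sqrt{\nu_s}$, it says that for any site $z$ and any numbers $q_y\ge0$,
$$\frac12\sum_{x,y\ne z}q_xq_y\,\rho_s(x,y)^2\le\Big(\sum_{x\ne z}q_x\Big)\sum_yq_y\,\rho_s(z,y)^2\ .$$
If $\sum_yq_y=1$, then adding the terms with $x=z$ or $y=z$ gives
$$\sum_{x,y}q_xq_y\,\rho_s(x,y)^2\le2\sum_yq_y\,\rho_s(z,y)^2\ .$$
For a symmetric stochastic matrix $p$, let $F(p)=\sum_{x,y}p(x,y)\rho_s(x,y)^2$. Taking $q=p(z,\cdot)$ and summing on $z$, we get $F(p^2)\le2F(p)$. Let $p_t$ be the heat kernel with jump rates $\sum_{A\ni x,y}\alpha_A/|A|$. Then
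$$F(p_{2T})\le\lim_{n\to\infty}2^nF(p_{2T/2^n})=2T\sum_A\alpha_A\Gamma_A(s)\ .$$
Since $p_T=\E p_\omega$, all but $o(N)$ entries in each row of $p_T$ are at least $1/(2N)$. Hence $p_{2T}\ge1/(8N)$, and $\Gamma_V(s)\le8F(p_{2T})$. Now integrate and apply Lemma \ref{gam}. \qed

\begin{lm}\label{reduce}
$\displaystyle D(V)\le C\Lambda^3T\cE+4\int_0^{1/2}\Sigma(s)\,{\rm d}s$.
\end{lm}

\pf By (\ref{pairs}) with all weights equal to $2^{-N}$, $D(V)\le4\Phi_V(1/2)$. By (\ref{der}), (\ref{inc}), and (\ref{up}) with $M=L$,
$$\Phi_V'(s)\le\Sigma(s)+C\Lambda^3\sum_{x\ne y}s\,\E\,\frac{h_S(x,y)^2}{|S|+2}\ ,\qquad S=S_s\setminus\{x,y\}\ .$$
Since $\int_0^1s^{j+1}(1-s)^{N-2-j}{\rm d}s=\frac{j+1}N\int_0^1s^j(1-s)^{N-2-j}{\rm d}s$, the integral of the sum over $[0,1]$ is at most $N^{-1}\sum_{x\ne y}\int_0^1\E h_S(x,y)^2{\rm d}s$. The last integrand decreases with $s$, so (\ref{hS}) bounds this by $8\int_0^{1/2}\Gamma_V$. Lemma \ref{oct} completes the proof. \qed

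\section{Bound for small values of $s$}\label{small}

Here we use the blocks to construct a bounded number of matchings, each of which can be shuffled at little cost in entropy, and whose union has no sparse balanced cut. The matchings are obtained by moving one fixed matching around with a chain that preserves $\nu$. The use of such a chain goes back to Donsker and Varadhan \cite{DV}. Conjugating a matching through a shuffle is related to the entropy method of Morris \cite{Mor}.

Let $\sigma$ have an arbitrary law $\xi$, and let $G$ be a subgroup of $\sn$. Write $\xi G$ for the law of $\sigma g$ with $g$ uniform in $G$, and put
$$D_\xi(G)=\KL(\xi,\xi G)=\log|G|-H(\sigma\,|\,\sigma G)\ .$$
This increases with $G$. We identify a set of sites with its symmetric group, and a matching with the group generated by its transpositions. If $G$ and $G'$ move disjoint sets of sites, then
\begin{equation}\label{disj}
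D_\xi(GG')=D_\xi(G)+D_{\xi G}(G')\ ,\qquad D_{\xi G}(G')\le D_\xi(G')\ .
\end{equation}
If $\xi_Y$ is the law of $\sigma$ given a random variable $Y$, then
\begin{equation}\label{cond}
\E D_{\xi_Y}(G)=D_\xi(G)+I(\sigma;Y\,|\,\sigma G)\le D_\xi(G)+I(\sigma;Y)\ .
\end{equation}

We need one result of Borcea, Br\"and\'en and Liggett \cite{BBL}. The class of strongly Rayleigh laws on subsets of $V$ contains the point masses, and is closed under limits and under applying a transposition with probability $1/2$. Each such law is negatively associated. Hence, under $\mu_\omega$, the images $\pi U$ and $\pi^{-1}U$ of a fixed set are negatively associated. In particular, for nonnegative functions of disjoint sets of sites that are all increasing or all decreasing, the expectation of the product is at most the product of the expectations.

By Lemma \ref{oct} and Markov's inequality, we can fix a sequence $\omega_0$ with $D(\omega_0)\le3T\cE$ and $\sum_x\epsilon_x(\omega_0)\le3N\sqrt{2/\lambda}$.

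\begin{lm}\label{match}
There is a matching $M_0$ with at least $N/10$ pairs and $D_\nu(M_0)\le CT\cE$.
\end{lm}

\pf Let $\omega_0=(A_1,\dots,A_n)$ and $B_i=A_i\setminus\bigcup_{j<i}A_j$. A site in none of the $B_i$ has $\epsilon_x(\omega_0)\ge1$, so the $B_i$ cover at least $4N/5$ sites. If those with two or more sites cover $2N/5$ sites, take a maximal matching inside each of them and use (\ref{disj}).

Otherwise at least $2N/5$ of the $B_i$ are singletons $\{y\}$. For each of these choose $z(y)\in A_i\setminus y$. Let $M_0$ be a maximal matching made of pairs $\{y,z(y)\}$ and of pairs $\{y,y'\}$ with $z(y)=z(y')$. By maximality, $z$ maps the unmatched sites $y$ injectively to matched sites. Hence $4|M_0|\ge2N/5$. By (\ref{swap}), $\rho_0(y,z(y))^2\le4D(A_i)$. Now (\ref{chain}), (\ref{up}) and (\ref{disj}) give $D_\nu(M_0)\le CD(\omega_0)$. \qed

\medskip
Put $\varepsilon=1/200$ and $r=\varepsilon^{-2}$. We call matchings $M_1,\dots,M_r$ {\em well connected} if, for every $U$ with $N/10\le|U|\le9N/10$, at least $\varepsilon N$ of their edges join $U$ to $V\setminus U$. Edges are counted with multiplicity.

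\begin{lm}\label{core}
Let $M_1,\dots,M_r$ be well connected, let $\xi$ be any law on $\sn$, and put $\Delta=\sum_jD_\xi(M_j)$. Then there is a set $K$ with $|K|\ge9N/10$ and $\E D_\xi(K\cap S_{s_*})\le C\Delta$.
\end{lm}

\pf Select each edge independently with a small absolute probability $\eta$. Call an edge {\em free} if it shares no site with a selected edge of another matching. The free selected edges form a matching $M^\circ$. Put $\xi^\circ=\xi M^\circ$. By (\ref{disj}), $D_\xi(M^\circ)\le\Delta$.

Given the selection in the other matchings, $X=M^\circ\cap M_j$ has density $\eta$ among the free edges of $M_j$. By (\ref{der}) and (\ref{disj}), the derivative of $\E D_\xi(X)$ with respect to this density is $\sum_e\E D_{\xi(X\setminus e)}(e)$, where $e$ runs over the free edges. It is nonincreasing in the density, and so it is at most $D_\xi(M_j)/\eta$. Thus the expected sum of $D_{\xi^\circ}(e)$ over all free unselected edges is at most $\Delta/\eta$. The expected number of other edges is at most $r^2\eta N$.

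If $\eta$ is small enough, there is therefore an outcome in which all but $\varepsilon N/2$ edges are free and unselected and satisfy $D_{\xi^\circ}(e)\le C\Delta/N$. Keep only these edges. They form a graph of degree at most $r$, which we split by ball growing \cite{LR}. Grow a ball around any vertex until the next step would enlarge it by a factor at most $1+\varepsilon/(4r)$, remove the ball, and repeat. This cuts at most $\varepsilon N/4$ edges, and each piece has radius at most $C\lambda$.

One piece $K$ has more than $9N/10$ sites. Otherwise some union of pieces would have between $N/10$ and $9N/10$ sites, with fewer than $\varepsilon N$ edges leaving it. Each site of $K$ lies on a kept edge, so $K$ is disjoint from $M^\circ$. By (\ref{swap}) and (\ref{chain}), the law $\xi^\circ$ has $\rho_0(x,y)^2\le C\lambda^2\Delta/N$ for all $x,y\in K$. Hence (\ref{disj}) and (\ref{diam}) give, for any $S$,
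$$D_\xi(K\cap S)\le D_\xi(M^\circ)+D_{\xi^\circ}(K\cap S)\le\Delta+C\lambda^3|S|\Delta/N\ .$$
Since $\E|S_{s_*}|=\lambda^{-3}N$, the lemma follows. \qed

\begin{lm}\label{smalls}
$\displaystyle\int_0^{s_*}\Sigma(s)\,{\rm d}s\le CT\cE+CD(V)/N$.
\end{lm}

\pf {\em Step 1: Moving the matching.} Start from $\sigma$, and for each block of $\omega$ in turn, resample the arrangement of the labels in that block from its conditional law under $\nu$. Call the result $\sigma'=\sigma\pi$. Starting from $\sigma'$, run the same procedure $r$ times independently with $\omega_0$, and call the results $\sigma'\pi_1,\dots,\sigma'\pi_r$. All these configurations have the law $\nu$. Put $Y'=(\pi_1,\dots,\pi_r)$ and $Y=(\omega,\pi,Y')$.

A step in the block $A$ has mean relative entropy $D(A)$ with respect to a uniform shuffle of $A$. Let $\mu^*=\mu_\omega\otimes\mu_{\omega_0}^{\otimes r}$. The chain rule gives
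\begin{equation}\label{cost}
I(\sigma;Y)\le\E\,\KL\big({\rm law}(\pi,Y'\,|\,\sigma,\omega),\mu^*\big)\le CT\cE\ .
\end{equation}
Given $Y$, each of $\sigma$, $\sigma'$ and $\sigma'\pi_j$ determines the others. Since they have the same law, they have the same mutual information with $Y$. Let $\xi$ be the law of $\sigma'$ given $Y'$, and let $M_j=\pi_j(M_0)$. Then (\ref{cond}), applied to $\sigma'\pi_j$, and Lemma \ref{match} give $\E D_\xi(M_j)\le CT\cE$.

If the $M_j$ are well connected, let $K'$ be the set provided by Lemma \ref{core} for $\xi$. Otherwise let $K'=\emptyset$. In either case $K'$ is a function of $Y'$. Put $K=\pi K'$, and let $\nu_Y$ be the law of $\sigma$ given $Y$. Apply (\ref{cond}) to $\sigma'$, conditionally on $Y'$, and relabel the sites by $\pi$. This gives
\begin{equation}\label{Kcost}
\E D_{\nu_Y}(K\cap S_{s_*})\le CT\cE\ .
\end{equation}

\smallskip
{\em Step 2: $\mu^*\{K'=\emptyset\}\le e^{-2N}$.} Fix $U$ with $u=|U|/N\in[1/10,9/10]$. Under $\mu^*$, the set $X=\pi_j^{-1}U$ is negatively associated, and
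$$\sum_y|\mu^*\{y\in X\}-u|\le\sum_x\epsilon_x(\omega_0)=o(N)\ .$$
The expected numbers of pairs of $M_0$ inside $X$ and inside $V\setminus X$ are thus at most $u^2|M_0|+o(N)$ and $(1-u)^2|M_0|+o(N)$. By negative association, Hoeffding's inequality applies to both numbers: each exceeds its mean by $\varepsilon N$ with probability at most $e^{-4\varepsilon^2N}$. Since $2u(1-u)|M_0|\ge0.018N$, the probability that fewer than $\varepsilon N$ edges of $M_j$ leave $U$ is at most $2e^{-4\varepsilon^2N}$. The $\pi_j$ are independent, so a sum over $U$ gives the bound $2^{N+r}e^{-4N}$.

\smallskip
{\em Step 3: Sites outside $K$.} Put
$$a_x(\sigma)=\int_0^{s_*}\E[\psi(\beta_x(S_s))\,|\,\sigma]\,{\rm d}s\le s_*\lambda\le1\ ,\qquad a=\sum_xa_x\ .$$
We have to bound $\E a$. Fix $\sigma$ and $\omega$. Under $\mu^*$, and given $K'\ne\emptyset$, the set $V\setminus K$ is negatively associated and contains $x$ with probability at most $1/10+\epsilon_x(\omega)$. Hence, by Step 2,
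$$\log\int\exp\Big(\sum_{x\notin K}a_x\Big){\rm d}\mu^*\le2\sum_xa_x\Big(\frac1{10}+\epsilon_x(\omega)\Big)+e^{-2N}(e^a-1)\ .$$
The last term is at most $e^{-N}a$, and $\omega$ is independent of $\sigma$. The variational formula for relative entropy, together with (\ref{cost}) and Lemma \ref{oct}, gives
\begin{equation}\label{out}
\E\sum_{x\notin K}a_x\le CT\cE+\tfrac12\E a\ .
\end{equation}

\smallskip
{\em Step 4: Sites in $K$.} Let $x\in K$ and $U=S_s\cup x$. Let $p$ be the law of $\sigma_x$ given $\sigma_{V\setminus U}$, and $p'$ its law given $(\sigma_{V\setminus U},Y)$. Let $p''$ be the mean, over $y\in K\cap U$, of the laws of $\sigma_y$ given $(\sigma_{V\setminus U},Y)$. A label occupies only one site, so $p''\le1/|K\cap U|$. If $|U|\le\lambda^2|K\cap U|$, it follows that
$$\psi(\beta_x(U))\le2\log_+\frac{p(\sigma_x)}{4p'(\sigma_x)}+2\log_+\frac{p'(\sigma_x)}{4p''(\sigma_x)}\ .$$
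Average over $\sigma_x$ with the law $p'$. By (\ref{pt}) and (\ref{low}), the first logarithm contributes at most
$$\tfrac14\sum p\,1_{\{p\ge4p'\}}\le h^2(p,p')\le\KL(p',p)\ ,$$
and the second at most $\KL(p',p'')$. The mean of $\KL(p',p)$ is $I(\sigma_x;Y|\sigma_{V\setminus U})$. By (\ref{inc}) and convexity, the mean of $\KL(p',p'')$ given $Y$ and $U$ is at most $D_{\nu_Y}(K\cap U)-D_{\nu_Y}(K\cap U\setminus x)$. Summing on $x$ and integrating by means of (\ref{der}), we obtain at most
$$2I(\sigma;Y)+2\E D_{\nu_Y}(K\cap S_{s_*})\le CT\cE\ .$$

It remains to treat the event that $x\in K$, $|U|>\lambda^2|K\cap U|$ and $\beta_x(U)\ge L$. Given $Y$ with $x\in K$, the second condition forces $|U|>\lambda^2$. Since $|K|\ge9N/10$, it has probability at most $e^{-c\lambda^2}\le N^{-3}$. Compare the law of $(\sigma,Y)$ with the product of its marginals, using the first inequality in (\ref{pt}). By (\ref{single}) and (\ref{low}), the event has probability at most $CN^{-3}(D(V)+I(\sigma;Y))$. As $\psi\le\lambda$, we conclude that
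$$\E\sum_{x\in K}a_x\le CT\cE+CD(V)/N\ .$$
Adding (\ref{out}) proves the lemma. \qed

\section{Bound for other values of $s$}\label{other}

We would like to apply (\ref{one}) to the laws $P_x^U$, but they are defined only for $x\in U$. We shall extend them to $V$ by carrying the label at $x$ to a nearby hidden site. The route is chosen with partitions of unity, as in the Lipschitz extension method of Lee and Naor \cite{LN}. A step that would make the word much less likely is refused.

Fix $s\in[s_*/2,1/2]$, let $w=[\sigma]_{S_s}$, and drop $s$ from $\rho_s$, $|g|_s$ and $\Gamma_A(s)$. Let $d$ be the shortest path metric on $V$ with edge lengths $\rho$. By (\ref{chain}), $d\le\rho\le2d$. Put
$$\theta=\lambda^{-5}\ ,\qquad m=\lceil\lambda^7\rceil\ ,\qquad J=\lceil\log_2\lambda\rceil\ .$$
Let $R(x)$ be the least radius of a closed ball about $x$ that contains at least $m$ sites, and let $r_j(x)=2^{j-J-1}R(x)$ for $0\le j\le J$. Fewer than $m$ sites are closer to $x$ than $R(x)$, so
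\begin{equation}\label{R}
\sum_{x\in A}R(x)^2\le2\Gamma_A\qquad\hbox{if }|A|\ge2m\ .
\end{equation}
Lemma \ref{metric} in the appendix provides sets $\Pi(x)$ of $m$ sites within distance $2R(x)$ of $x$. It also provides probability measures $\phi^j_x$ on $\{y:d(x,y)<r_j(x)\}$ such that
\begin{equation}\label{phi}
h(\phi_x^j,\phi^j_y)\le C\min\{1,\ \Lambda\,d(x,y)/r_j(x)\}\ .
\end{equation}

Let $Z$ be a random set of density $\theta$. Let $t$ be uniform in $[\theta,2\theta]$, and let $W$ be a random subset of $V\setminus Z$ of density $t$. Given $t$ alone, $W$ has density $t'=t(1-\theta)$, while $S_s\cup W$ and $S_s\cup Z\cup W$ have the densities
$$s'=s+(1-s)t'\ ,\qquad s''=s+(1-s)(\theta+t')\ .$$
Call $Z$ {\em good} if it meets every $\Pi(x)$. This fails with probability at most $Ne^{-\theta m}\le N^{-2}$. We write $\E'$ for the expectation restricted to the event that $Z$ is good.

Fix a good $Z$, choose sites $z(x)\in Z\cap\Pi(x)$, and then fix $W$. For every site $y$, let $P_y$ be the law of $(w_y,[w]_{Z\cup W\cup y})$. A {\em path from $x$} is a sequence $\bc=(c_0,\dots,c_{J+1})$, where $c_0,\dots,c_J$ are independent with the laws $\phi_x^0,\dots,\phi_x^J$, and $c_{J+1}=z(c_J)$.

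Consider a word $v$ with a marked site $y$. To {\em move the mark to $y'$}, replace $(v,y)$ by $(v\circ(y\,y'),y')$ with probability
$$\min\{1,\ 2\nu_s(v\circ(y\,y'))/\nu_s(v)\}\ .$$
Otherwise declare the state frozen, so that no later move changes it. Start from $(w,c_0)$ and move the mark to $c_1,\dots,c_{J+1}$ in turn. From the final state $(v,y)$, output $(v_y,[v]_{Z\cup W\cup y})$. Let $u_\bc$ be the law of the output. Define $u'_\bc$ in the same way, but starting from $(w,x)$ and first moving to $c_0$. Let $u_x$ and $u'_x$ be the averages of these laws over the paths from $x$.

We shall apply (\ref{one}) to the family $u=(u_x)$. The family $u'$ is close to it, and has the advantage that the first entry of its output is exactly $w_x$.

Each move at most doubles the supremum of the density with respect to $\nu_s$. Hence the part $v$ of $u_\bc$ or $u'_\bc$ in which the mark comes to rest after a given number of moves, at a site $y$, satisfies
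\begin{equation}\label{dom}
v\le2^{J+2}P_y\le8\lambda P_y\ .
\end{equation}

\begin{lm}\label{smooth}
For all $x$ and $y$, $h(u_x,u_y)\le C\Lambda^2d(x,y)$. For each path $\bc$ from $x$ and each $y\in Z\cup W$,
\begin{equation}\label{near}
h(u_\bc,u'_\bc)\le CR(x)/\lambda\ ,\qquad h(u'_\bc,P_y)\le C(R(x)+d(x,y))\ .
\end{equation}
\end{lm}

\pf Call a state {\em ideal at $y$} if it is not frozen, its mark is at $y$, and its word has the law $\nu_s$. By (\ref{pt}), a move from $y$ to $y'$ freezes such a state with probability at most $C\rho(y,y')^2$. The result of the move is therefore within Hellinger distance $C\rho(y,y')$ of the ideal state at $y'$. These errors add along a path, because moves are Markov kernels. Moreover, $h(P_y,P_{y'})\le\rho(y,y')$ for $y,y'\in Z\cup W$. This proves (\ref{near}).

Let $\delta=d(x,y)$. We pass from $u_x$ to $u_y$ by replacing $\phi_x^j$ with $\phi_y^j$, for one $j$ at a time. In all paths that occur, $d(x,c_i)\le r_i(x)+2\delta$ for $i\le J$. Fix the $c_i$ with $i\ne j$, $i\le J$. If $j<J$, then whatever $c_j$ is, the state after the move to $c_{j+1}$ is within $C(J\delta+r_j(x))$ of the ideal state at $c_{j+1}$. If $j=J$, the output is within this distance of $P_{z(x)}$. In both cases the laws $u_\bc$, as $c_j$ varies, form a set of Hellinger diameter at most $C(J\delta+r_j(x))$.

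By (\ref{phi}), Lemma \ref{mix} and convexity, one replacement changes the average by at most $C\Lambda\delta$ in Hellinger distance. There are $J+1\le C\Lambda$ replacements. \qed

\medskip
For large blocks, (\ref{crude}) would lose a factor $\log N$. The set $W$ serves to avoid this. The next proof averages over its density, as in the pinning argument of Montanari \cite{Mo}.

\begin{lm}\label{upper}
For every block $A$, $\ \E'\,\ent_A(u)\le C\Lambda^5\,\Gamma_A+C\Lambda\,\E\Phi_A'(s')$.
\end{lm}

\pf Let $k=|A|$, $B=W\cap A$ and $n=|B|$. By (\ref{crude}) and Lemma \ref{smooth},
$$\ent_A(u)\le C(\log k)\Lambda^4\Gamma_A\ .$$
This settles the case $k\le\lambda^{12}$. For larger $k$ it also disposes of the event $n<\theta k/2$, whose probability is at most $e^{-c\theta k}\le1/\lambda$. So assume that $n\ge\theta k/2\ge\sqrt k\ge\lambda^6$.

Let $Q$ be the mean of $P_y$ over $y\in B$. For a path from $x$, (\ref{near}) gives
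\begin{equation}\label{toQ}
h^2(u_\bc,Q)+h^2(u'_\bc,Q)\le CR(x)^2+\frac C{\theta k}\sum_{y\in B}d(x,y)^2\ .
\end{equation}
By (\ref{R}), the right side summed over $x\in A$ has expectation at most $C\Gamma_A$. For a measure $v$, define
$$\cT(v)=\sum v\log_+\frac v{\lambda^6(Q+v/k)}\ .$$
This is jointly convex and homogeneous in $(v,Q)$, and the logarithm is at most $\log k$. Use the reference measure $(\bar u_A+Q)/2$ in (\ref{fam}), and then (\ref{up}) with $M=8\lambda^6$. In the last term of (\ref{up}), the points where $u_x>4u'_x$ contribute at most $4\lambda h^2(u_x,u_x')$, and the other points at most $4\cT(u'_x)$. We find that
\begin{equation}\label{tail}
\E'\,\ent_A(u)\le C\Lambda^5\Gamma_A+4\,\E'\sum_{x\in A}\E_\bc\,\cT(u'_\bc)\ ,
\end{equation}
where $\E_\bc$ is the average over paths from $x$, and the last term is restricted to $n\ge\theta k/2$.

Suppose first that one of $x,c_0,\dots,c_J$ lies in $W$. By (\ref{pt}), $\cT(u'_\bc)\le4\lambda h^2(u'_\bc,Q)$. Each of these $J+2$ sites lies in $W$ with probability at most $2\theta$. Conditioning on this adds at most $R(x)^2$ to the mean of the sum in (\ref{toQ}). Such paths therefore contribute at most $C\lambda J\theta\,\Gamma_A\le C\Gamma_A$ to (\ref{tail}).

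Now suppose that $x$ and the path avoid $W$. Split $u'_\bc$ into $J+3$ parts according to the number of moves made, and let $v$ be one part. Let $y_0$ be its final marked site, and let $wg$ be its final word. Then $g(y_0)=x$, $g$ fixes each site of $W$, and $|g|\le CR(x)$.

Put $X=Z\cup W\cup y_0$. Let $F^g$ and $F^0$ be the laws of $[wg]_X$ and $[w]_X$. For $y\in B$, let $q^g_y$ and $q^0_y$ be the conditional laws of $w_y$ given these two words, and let $q^g$ and $q^0$ be their means over $y\in B$. Define
$$v^*={\rm law}(w_x,[wg]_X)\ ,\qquad\widehat Q=\frac{nF^gq^g+v^*}{n+1}\ ,\qquad e_y=\sum\sqrt{F^gF^0}\;h^2(q_y^g,q_y^0)\ ,$$
where the last sum is over words. We have $v\le v^*$. We also have $Q\ge sF^0q^0$, since $y_0\in S_s$ with probability $s$. By convexity and homogeneity, $\cT(u'_\bc)$ is at most the sum, over the $J+3$ parts, of $\sum v\ell$, where
$$\ell=\min\Big\{\log k,\ \log_+\frac{v^*}{256\lambda^2F^0q^0}\Big\}\ .$$
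We claim that
\begin{equation}\label{claim}
\sum v\ell\le4|g|^2+C\,\KL(v^*,\widehat Q)+\sum_{y\in B}e_y\ .
\end{equation}
Assign each point of the sum to the first of the following cases that applies.

\smallskip
\noindent{\em (i)} $F^g>8\lambda^2F^0$. By (\ref{dom}), the marginal of $v$ on words is at most $8\lambda F^0\le F^g/\lambda$ there. By (\ref{pt}), these points contribute at most $4h^2(F^g,F^0)\le4|g|^2$.

\smallskip
\noindent{\em (ii)} $v^*>\sqrt n\,F^gq^g$. Then $v^*/\widehat Q\ge\sqrt n/2$, so $\ell\le\log k\le C\log_+(v^*/4\widehat Q)$.

\smallskip
\noindent{\em (iii)} $q^g\le4q^0$. Then $\widehat Q\le2F^gq^g\le64\lambda^2F^0q^0$, so $\ell\le\log_+(v^*/4\widehat Q)$.

\smallskip
\noindent{\em (iv)} At the remaining points, (\ref{pt}) gives
$$v\ell\le\lambda\sqrt n\,F^gq^g\le12\lambda^2\sqrt n\,\sqrt{F^gF^0}\,\big(\sqrt{q^g}-\sqrt{q^0}\big)^2\ .$$
By convexity, they contribute at most $12\lambda^2n^{-1/2}\sum_{y\in B}e_y\le\sum_{y\in B}e_y$.

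\smallskip
\noindent With (\ref{low}), this proves (\ref{claim}). It remains to average its last two terms.

For $y\in B\cup x$, let $P'_y$ be the law of $(w_y,[w]_{B\cup x})$. Let $\Delta_x$ be the relative entropy of $P'_x$ with respect to the mean of these laws. Since $[wg]_X$ is a function of $[w]_{B\cup x}$, we have $\KL(v^*,\widehat Q)\le\Delta_x$. Fix $t$ and put $U=(S_s\cup W)\cap A$. Given $U$, the set $B$ has density $t'/s'$ in $U$. Hence, by (\ref{fam}), (\ref{inc}) and (\ref{der}),
\begin{equation}\label{direct}
\sum_{x\in A}\E\Delta_x=\frac1{t'}\E\sum_{x\in B}\Delta_x\le\frac1{t'}\E\,\ent_B(P^U)\le\frac1{s'}\E\,\ent_U(P^U)=\Phi_A'(s')\ .
\end{equation}

Next fix $Z$, the path and the number of moves, so that $g$ and $y_0$ are fixed. Consider the set function $\mathcal A(W)=\sum\sqrt{F^gF^0}$. It is increasing, and it takes values in $[1-|g|^2/2,1]$. Moreover, $e_y=2[\mathcal A(W)-\mathcal A(W\setminus y)]$. By (\ref{der}),
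\begin{equation}\label{pin}
\E\sum_{y\in B}e_y\le\frac1\theta\int_\theta^{2\theta}2t\,\frac{\rm d}{{\rm d}t}\E[\mathcal A(W)\,|\,t]\,{\rm d}t\le2|g|^2\ .
\end{equation}
By (\ref{claim}), (\ref{direct}), (\ref{pin}) and (\ref{R}), the paths that avoid $W$ contribute at most $CJ(\Gamma_A+\E\Phi_A'(s'))$ to (\ref{tail}). \qed

\medskip
The next lemma shows that a very good guess survives the extension. The reason is that one can afford to try all possible paths.

\begin{lm}\label{lower}
$\E\Sigma(s'')\le C\,\E'\,\ent_V(u)+C\Gamma_V+CD(V)/N$.
\end{lm}

\pf Fix a good $Z$ and $W$. Let $F$ be the law of $[w]_{Z\cup W}$, and write outputs as pairs $(a,\eta)$. For $a\ne*$, the number $sP_y(a,\eta)$ is at most the probability that $\sigma_y=a$ and $[w]_{Z\cup W}=\eta$. Hence $\sum_yP_y(a,\eta)\le F(\eta)/s$. By Lemma \ref{metric}, a given site can occur in paths from at most $3m^3$ sites. So (\ref{dom}) gives
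\begin{equation}\label{ubar}
\bar u_V(a,\eta)\le\lambda^CF(\eta)/N\qquad\hbox{for }a\ne*\ .
\end{equation}

Fix $x$, and put $b_x=\E[\psi(\beta_x(S_s\cup Z\cup W))\,|\,Z,W]$. Call a path from $x$ {\em clear} if none of $x,c_0,\dots,c_J$ lies in $Z\cup W$, and let $\chi_x$ be the probability of this. Let $\mathcal G$ be the set of permutations $g$ such that $wg$ is the final word in the definition of $u'_\bc$, for some clear path and some number of moves. Then
$$|\mathcal G|\le(J+3)m^{J+1}\le e^{C\Lambda^2}\ ,\qquad|g|\le CR(x)\quad\hbox{for }g\in\mathcal G\ .$$
For a word $\zeta$ with $n(\zeta)$ stars, let $\nu(a|\zeta)$ be the probability that $\sigma_x=a$, given that $\sigma$ agrees with $\zeta$ away from its stars. Put $\beta(a,\zeta)=n(\zeta)\nu(a|\zeta)$, which is zero for $a=*$. Define
$$\zeta_g(\eta)=[\eta g^{-1}]_{Z\cup W\cup x}\ ,\qquad\Theta(a,\eta)=\sum_{g\in\mathcal G}\sqrt{\beta(a,\zeta_g(\eta))}\;1_{\{\beta(a,\zeta_g(\eta))\ge L\}}\ .$$
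Note that $\log(1+\Theta)\le\lambda$. The variational formula, (\ref{pt}) and (\ref{near}) give
\begin{equation}\label{var}
\KL(u_x,\bar u_V)\ge\frac12\sum u'_x\log(1+\Theta)-CR(x)^2-\sum\bar u_V\Theta\ .
\end{equation}

If the output $(a,\eta)$ comes from a clear path with final word $wg$, then $a=w_x$ and $\zeta_g(\eta)=[w]_{Z\cup W\cup x}$. Also, $w_x=\sigma_x$ with probability $1-s\ge1/2$, independently of $\beta_x$. Hence the first term in (\ref{var}) is at least $\chi_xb_x/8$.

For the last term, put $G(\zeta)=\sum_a\nu(a|\zeta)1_{\{\beta(a,\zeta)\ge L\}}\le1$. Since $\sqrt\beta\le\beta/\sqrt L$ for $\beta\ge L$, (\ref{ubar}) gives
$$\sum\bar u_V\Theta\le\lambda^CL^{-1/2}\sum_{g\in\mathcal G}\E\,G(\zeta_g([w]_{Z\cup W}))\ .$$
If $w$ is replaced by $wg$, the expectation becomes $\E G([w]_{Z\cup W\cup x})\le b_x$. By (\ref{pt}), the original expectation is at most $2b_x+2|g|^2$. Since $\lambda^C|\mathcal G|L^{-1/2}=o(1)$, we obtain
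$$\KL(u_x,\bar u_V)\ge\big(\chi_x/8-o(1)\big)b_x-CR(x)^2\ .$$

Finally we average over $t$, $Z$ and $W$. The numbers $\chi_x$ and $b_x$ are defined whether or not $Z$ is good. Given $S_s\cup Z\cup W$, a site lies in $Z\cup W$ with probability at most $3\theta/s\le6\lambda^{-2}$. Hence $\E\chi_xb_x\ge\E b_x/2$. By (\ref{single}), omitting the sets $Z$ that are not good loses at most $2D(V)/N^2$ for each $x$. Since $\sum_x\E b_x=\E\Sigma(s'')$, the lemma follows from (\ref{R}). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}:} Apply (\ref{one}) to the family $u$, and use Lemmas \ref{upper} and \ref{lower}. For $s_*/2\le s\le1/2$ this gives
$$\E\Sigma(s'')\le\frac{C\Lambda^5}{\kappa_1}\sum_A\alpha_A\big(\Gamma_A(s)+\E\Phi_A'(s')\big)+C\Gamma_V(s)+\frac{CD(V)}N\ .$$
For fixed $t$, both $s'$ and $s''$ are affine in $s$ with slopes in $[1/2,1]$, and $s''$ covers $[s_*,1/2]$. Integrate in $s$, using $\int_0^1\Phi_A'=D(A)$ and Lemmas \ref{gam} and \ref{oct}. Together with Lemmas \ref{reduce} and \ref{smalls}, this yields
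$$D(V)\le\frac{C\Lambda^5}{\kappa_1}\,\cE+\frac CN\,D(V)\ ,$$
which proves the theorem for large $N$.

For the finitely many remaining $N$, apply (\ref{one}) to the indicator function of a nonempty proper subset of $V$. This shows that the blocks meeting both the set and its complement have total weight at least $\kappa_1$. Hence the blocks of weight at least $2^{-N}\kappa_1$ connect $V$, and each of them has $D(A)\le2^N\cE/\kappa_1$. Now (\ref{swap}), (\ref{chain}) and (\ref{diam}) bound $D(V)$ by a constant multiple of $\cE/\kappa_1$. \qed

\section{An application and a conjecture}\label{appl}

Any entropy inequality of the form (\ref{one}) now gives an inequality on $\sn$. For example, let $V=V_1\times\dots\times V_d$. For $E\subset\{1,\dots,d\}$, an {\em $E$-fiber} is a subset of $V$ obtained by fixing the coordinates outside $E$.

\begin{cl}
Let $N=|V|\ge3$, and let the weights $\gamma_E\ge0$ satisfy $\sum_{E\ni i}\gamma_E\ge1$ for each $i$. Then for every density $f$ on the permutations of $V$,
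$$\Ent_V(f)\le C(\log\log N)^5\sum_E\gamma_E\sum_{E\hbox{\scriptsize\rm-fibers }A}\Ent_A(f)\ .$$
\end{cl}

\pf The classical Shearer inequality for the uniform measure on $V$ says that $\kappa_1\ge1$. \qed

\medskip
Already for the rows and columns of a square, (\ref{pairs}) gives no information. In general, Theorem \ref{main} proves (\ref{BL}) with $\kappa=c\kappa_1/(\log\log N)^5$. It also shows that the Markov chain which shuffles each block $A$ at rate $\alpha_A$ loses relative entropy at least at this exponential rate.

The ratio $\kappa_1/\kappa_N$ is not always one. When the blocks are all pairs, with unit weights, Bristiel and Caputo \cite{BC} found that
$$\kappa_1=\frac{(N-1)\log2}{\log N}\ ,\qquad\kappa_N=\binom N2\frac{\log2}{\log N!}\ ,$$
so the ratio tends to $2$. It is natural to conjecture that it is bounded by an absolute constant for all weights. The present proof does not give this, because it treats all likelihood ratios below a power of $\log N$ by means of (\ref{up}).

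\section{Appendix}\label{app}

\begin{lm}\label{metric}
Let $(V,d)$ be a finite metric space and $2\le m\le|V|$. Let $R(x)$ be the least radius of a closed ball about $x$ that contains at least $m$ points.

\smallskip
\noindent{\em (i)} For each $y$, fewer than $m$ points $x$ satisfy $d(x,y)<R(x)/2$.

\smallskip
\noindent{\em (ii)} There are sets $\Pi(x)$ of $m$ points, within distance $2R(x)$ of $x$, such that each point lies in at most $2m^2$ of them.

\smallskip
\noindent{\em (iii)} Let $r(x)=bR(x)$ with $0<b\le1/2$. There are probability measures $\phi_x$ on $\{y:d(x,y)<r(x)\}$ such that $h(\phi_x,\phi_y)\le C(\log m)\,d(x,y)/r(x)$.
\end{lm}

\pf {\em (i)} Among these points, take the $x$ that is farthest from $y$. All of them are at distance less than $R(x)$ from $x$.

{\em (ii)} Let $N(x)$ consist of $m$ points nearest to $x$. For each $z$, list the points $x$ with $z\in N(x)$ in order of increasing $R(x)$. If $x$ is among the first $m$ entries of every list in which it occurs, put $\Pi(x)=N(x)$. Otherwise choose a list in which it is not, and let $\Pi(x)$ be the $m$ entries just before $x$. These are within $2R(x)$ of $x$. A point lies in at most $m$ sets of the first kind. It occurs in $m$ lists, so it lies in at most $m^2$ sets of the second kind.

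{\em (iii)} Put $\ell=\lceil\log m\rceil$, $a_x(z)=(1-d(x,z)/r(x))_+$ and $\phi_x=a_x^{2\ell}/\Vert a_x^\ell\Vert_2^2$. We may assume that $\delta=d(x,y)\le r(x)$. Since $R$ is $1$-Lipschitz, $|a_x-a_y|\le3\delta/r(x)$. The function $a_x$ is supported on fewer than $m$ points, and $a_x(x)=1$. Hence H\"older's inequality gives
$$\Vert a_x^{\ell-1}\Vert_2^2\le m^{1/\ell}\Vert a_x^\ell\Vert_2^2\le e\Vert a_x^\ell\Vert_2^2\ ,$$
where powers are taken on the support. Therefore
$$\Vert a_x^\ell-a_y^\ell\Vert_2\le\frac{C\ell\delta}{r(x)}\max\{\Vert a_x^\ell\Vert_2,\Vert a_y^\ell\Vert_2\}\ ,$$
and normalizing the two vectors gives the claim. \qed

\begin{lm}\label{mix}
Let $U_i$ be probability measures with $h(U_i,U_j)\le\delta$ for all $i$ and $j$. Then for any probability vectors $\phi$ and $\phi'$,
$$h\Big(\sum_i\phi_iU_i,\sum_i\phi_i'U_i\Big)\le4\delta\,h(\phi,\phi')\ .$$
\end{lm}

\pf Call the two mixtures $P$ and $P'$. Put $\bar\phi=(\phi+\phi')/2$ and $\bar U=(P+P')/2$. Since $P-P'=\sum_i(\phi_i-\phi_i')(U_i-\bar U)$, the Schwarz inequality gives, pointwise,
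$$(P-P')^2\le\sum_i\frac{(\phi_i-\phi_i')^2}{\bar\phi_i}\big(\sqrt{U_i}-\sqrt{\bar U}\big)^2\cdot\sum_i\bar\phi_i\big(\sqrt{U_i}+\sqrt{\bar U}\big)^2\ .$$
The last sum is at most $4\bar U$, and $(\sqrt P-\sqrt{P'})^2\le(P-P')^2/\bar U$. By convexity, $h(U_i,\bar U)\le\delta$. Summing over points, we find that
$$h^2(P,P')\le4\delta^2\sum_i\frac{(\phi_i-\phi'_i)^2}{\bar\phi_i}\le16\delta^2h^2(\phi,\phi')\ ,$$
as claimed. \qed

\end{document}
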